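# Morse structures and minimal contact atlases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the flow of a contact Morse structure to show that the complement of a thin subset of a closed contact manifold is exhausted by Darboux charts. It follows that the least number of charts needed to cover a closed contact manifold $M$ of dimension at least five exceeds the Lusternik–Schnirelmann category of $M$ by at most one. This bound is sharp, and it improves the bound $\dim M+1$ of Chekanov, van Koert and Schlenk. We determine the number exactly for every overtwisted manifold, and for every contact manifold of sufficiently large category.

## 1. Introduction

Darboux's theorem gives a closed contact manifold a finite atlas, but it says nothing about the number of charts. This paper shows that, up to an error of one, that number depends only on the homotopy type of the manifold. Our main tool is the flow of a gradient-like contact vector field, which stretches a chart around a skeleton until it covers almost everything.

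Let $(M,\xi)$ be a closed connected contact manifold of dimension $2n+1\geq 5$. A *chart* is an open subset contactomorphic to $(\mathbb R^{2n+1},\xi_{\rm std})$, and $C(M,\xi)$ is the least number of charts that cover $M$. Let $B(M)$ be the least number of smooth open balls that cover $M$. Let $\operatorname{cat}(M)$ be the least number of open sets that cover $M$ and are null-homotopic in $M$, so that spheres have category $2$.

Chekanov, van Koert and Schlenk [CvKS] posed the problem of determining $C(M,\xi)$, and proved that
$$\operatorname{cat}(M)\leq B(M)\leq C(M,\xi)\leq \dim M+1.$$
They solved the problem in dimension three, and showed that every sphere $S^{2n+1}$ carries a contact structure needing at least three charts. To our knowledge their upper bound has not been improved. For a general contact structure on $S^{2n+1}$, it allows every value from $2$ to $2n+2$.

**Theorem 1.1.** *Every closed connected contact manifold of dimension at least five satisfies*
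$$\operatorname{cat}(M)\leq C(M,\xi)\leq \operatorname{cat}(M)+1.$$

The standard sphere attains the lower bound, and overtwisted spheres attain the upper bound.

The idea behind the proof comes from Gay and Licata [GL]. They use Morse theory on the pages of a $3$-dimensional open book to single out a $2$-complex, and a flow to identify its complement with copies of a fixed model. We look for a similar complement in all dimensions, with a Darboux chart as the model.

**Definition 1.2.** An open subset of $M$ is *chartable* if each of its compact subsets lies in a chart.

Since an open cover of $M$ can be shrunk to a compact one, a cover by $m$ chartable sets shows that $C(M,\xi)\le m$.

**Theorem 1.3.** *Suppose that $M$ is $p$-connected, where $0\leq p\leq n-1$, and let $K\subset M$ be compact and null-homotopic. There is a compact set $Z\subset M$ such that $M\setminus Z$ is chartable, $Z$ has codimension at least $p+1$, and $Z$ has codimension at least $n$ in some neighborhood of $K$.*

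The set $Z$ is a union of ascending manifolds, which we call a *co-skeleton*. To prove Theorem 1.1 we make the complements of several co-skeleta cover $M$ by general position. The same count often gives the exact answer.

**Theorem 1.4.** *Suppose that $M$ is $p$-connected, where $0\le p\le n-1$.*

1. *If $(\operatorname{cat}(M)-1)(p+1)\geq n+2$, then $C(M,\xi)=\operatorname{cat}(M)$.*
2. *If $p=n-1$, then $C(M,\xi)\leq 3$, with equality whenever $M$ is not a homotopy sphere.*

For example, every simply connected contact $5$-manifold other than $S^5$ needs exactly three charts. For overtwisted structures no hypothesis on $M$ is needed.

**Theorem 1.5.** *If $\xi$ is overtwisted, then $C(M,\xi)=\max\{B(M),3\}$.*

One case of the problem remains open. For tight structures not covered by Theorem 1.4, we do not decide in general which of the two values in Theorem 1.1 occurs.

Several ingredients have earlier sources. The topological model for Theorem 1.4 is Singhof's comparison of $B(M)$ with $\operatorname{cat}(M)$ [Si], and the symplectic covering problem was studied by Rudyak and Schlenk [RS]. Contact Morse theory is due to Eliashberg and Gromov [EG] and Giroux [Gi], and we rely on the existence theorem of Honda and Huang [HH]. Courte and Massot [CM] combined flows onto skeleta with $h$-principles to study contactomorphism groups. The device of raising the multiplicity of a cover goes back to Ostrand [Os].

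## 2. Background and notation

Contact structures are cooriented. A *domain* is a compact codimension zero submanifold with smooth boundary, possibly empty or disconnected. A subset of $M$ is *null-homotopic* if its inclusion into $M$ is null-homotopic. A compact null-homotopic set has a null-homotopic neighborhood. Since $M$ is connected, a union of disjoint null-homotopic open sets is null-homotopic.

We use two standard facts. The interior of a round ball in $(\mathbb R^{2n+1},\xi_{\rm std})$ is a chart [CvKS]. A closed manifold of category $2$ is a homotopy sphere [CLOT].

A subset of a $d$-manifold has *dimension at most $r$*, or *codimension at least $d-r$*, if it is covered by countably many smooth images of manifolds of dimension at most $r$.

**Lemma 2.1.** *Let $E_1,\dots,E_m$ be subsets of a closed contact manifold $Y$, of codimensions at least $c_1,\dots,c_m$, where $\sum c_j>\dim Y$. Arbitrarily $C^\infty$-small contact isotopies produce contactomorphisms $g_j$ with $\bigcap_j g_j(E_j)=\emptyset$. One choice of the $g_j$ serves for finitely many such families at once.*

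*Proof.* Choose finitely many contact vector fields spanning every tangent space. Composing their flows gives contactomorphisms $g_v$, for $v$ in a small ball $P$, such that $v\mapsto g_v(y)$ is a submersion for every $y$.

Given smooth maps $e_j:A_j\to Y$ with $\dim A_j\le \dim Y-c_j$, the map
$$P^m\times\textstyle\prod_j A_j\to Y^m,\qquad (v_j,a_j)_j\mapsto \big(g_{v_j}(e_j(a_j))\big)_j$$
is a submersion. The preimage of the diagonal has dimension at most $\dim P^m+\dim Y-\sum c_j<\dim P^m$, so its projection to $P^m$ has measure zero. A countable union of such projections still has measure zero. ∎

**Definition 2.2.** A *Morse structure* on a compact contact manifold $V$ is a pair $(f,X)$ with the following properties:

- $f$ is a Morse function, and $\partial V$, if nonempty, is its maximal level set and is regular;
- $X$ is a contact vector field with a hyperbolic zero at each critical point of $f$, and $df(X)>0$ elsewhere.

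In particular, $X$ points out along $\partial V$. A hypersurface is *Weinstein convex* if it is transverse to a contact vector field and the two halves cut out by its dividing set are Weinstein. This property is invariant under contactomorphisms and does not depend on a choice of side.

**Theorem 2.3** (Giroux [Gi], Honda–Huang [HH]).

1. *A closed cooriented hypersurface in a contact manifold can be made Weinstein convex by an arbitrarily $C^0$-small ambient isotopy.*
2. *A compact contact manifold whose boundary is empty or Weinstein convex has a Morse structure.*

See also [EP] for (1). Part (2) appears in [HH, §1.3] in the language of open books and partial open books, which are obtained there from contact handle decompositions. For the passage between handles and Morse structures, see [Sa] and [BHH].

We also need two $h$-principles. A *formal isotropic embedding* is an embedding together with a homotopy, through monomorphisms, from its differential to an isotropic monomorphism. It is *genuine* where the homotopy is constant.

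**Theorem 2.4** (Gromov, Eliashberg; see [CE, Theorems 7.11 and 7.16]). *Let $\Delta$ be a properly embedded submanifold of a contact manifold of dimension $2n+1\ge5$.*

1. *If $\Delta$ is isotropic and $\dim\Delta\leq n-1$, every compactly supported smooth isotopy of $\Delta$ can be $C^0$-approximated by a compactly supported isotropic isotopy of $\Delta$.*
2. *If $\dim \Delta\leq n$, a formal isotropic structure on the inclusion of $\Delta$ that is genuine outside a compact set is formally isotopic, with compact support, to a genuine isotropic embedding.*

**Theorem 2.5** (Borman–Eliashberg–Murphy [BEM, Theorems 1.1 and 1.2]). *Let $A\subset M$ be closed.*

1. *An almost contact structure that is contact near $A$ is homotopic, relative to a neighborhood of $A$, to a contact structure.*
2. *Suppose that $M\setminus A$ is connected. If two contact structures are overtwisted on $M\setminus A$ and are homotopic as almost contact structures relative to a neighborhood of $A$, then they are related by an isotopy fixing $A$.*

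Part (2) incorporates Gray stability.

## 3. Morse structures and skeleta

Let $(f,X)$ be a Morse structure on $M$, and let $\varphi_t$ be the flow of $X$. The *descending manifold* of a zero $q$ consists of the points that tend to $q$ as $t\to+\infty$, and its dimension is the *index* of $q$. The *ascending manifold* is defined using $t\to-\infty$, and its codimension is the index. A trajectory *descends* from $q$ to $q'$ if it lies in the descending manifold of $q$ and the ascending manifold of $q'$.

**Lemma 3.1** ([EG]). *The descending manifold of a zero of index at most $n$ is isotropic.*

*Proof.* Write $\mathcal L_X\alpha=\mu\alpha$ for a contact form $\alpha$. The number $\mu(q)$ is an eigenvalue of the linearization at $q$, so it is nonzero.

Suppose that $\mu(q)>0$ and that $v$ is tangent to the descending manifold. As $t\to+\infty$ we have $d\varphi_t(v)\to0$, while $\alpha(d\varphi_t(v))$ is $\alpha(v)$ times a factor tending to infinity. Hence $\alpha(v)=0$. If $\mu(q)<0$, the same argument shows that the ascending manifold is isotropic, so the index is at least $n+1$. ∎

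The next proposition provides Morse structures adapted to given subsets of $M$.

**Proposition 3.2.** *Let $N$ and $V$ be domains in $M$ with $N\subset\operatorname{int}V$. After an arbitrarily $C^0$-small isotopy of these domains, there is a Morse structure on $M$ such that*

1. *$X$ points out of $N$ along $\partial N$ and out of $V$ along $\partial V$;*
2. *no trajectory descends from a zero of index $a\leq n$ to a zero of index greater than $a$.*

*Proof.* Make $\partial N$ and $\partial V$ Weinstein convex. Push $\partial N$ slightly out of $N$ by a transverse contact vector field, obtaining a third Weinstein convex hypersurface. These hypersurfaces cut $M$ into four domains: $R_0=N$, a collar $R_1$, the remainder $R_2$ of $V$, and $R_3=M\setminus\operatorname{int}V$.

Theorem 2.3 gives Morse structures $(f_i,X_i)$ on the $R_i$. Normalize $f_i$ to vanish on $\partial R_i$, and use $(-1)^i(f_i,X_i)$ on $R_i$. Along each interface, the two vector fields then cross in the same direction.

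To glue them, extend their Hamiltonians $H,H'$ across the interface. Choose a thin collar, with coordinate $s$, on which both vector fields increase $s$. For a cutoff function $\chi(s)$, the contact vector field of $\chi H+(1-\chi)H'$ is the corresponding convex combination of the two fields, plus a multiple of the vector field $Y\in\xi$ that is $d\alpha$-dual to $d\chi|_\xi$. Since $ds(Y)=0$, the glued field still increases $s$. The Morse functions can therefore be patched across the interfaces as well. This proves (1).

For (2), perturb $f$ to have distinct critical values, and treat the zeros in order of increasing value. Let $q$ have index $a$ with $1\le a\le n$, and let $\Sigma$ be a regular level just below $q$. Near $\Sigma$, use flow coordinates $\Sigma\times(-\delta,\delta)$ in which $X=\partial_t$, and an invariant contact form.

The dividing set $\Gamma=\{x\in\Sigma: X(x)\in\xi\}$ is a contact manifold of dimension $2n-1$. By Lemma 3.1 it contains the descending sphere of $q$, which has dimension $a-1$. The ascending manifolds of zeros of index greater than $a$ meet $\Sigma$, and hence $\Gamma$, in a set of dimension at most $2n-a-1$. Since
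$$(a-1)+(2n-a-1)<2n-1,$$
Lemma 2.1 gives a small contact isotopy of $\Gamma$ that moves the sphere off this set.

Extend the Hamiltonian of that isotopy to a $t$-independent function near $\Sigma$. The resulting contact isotopy commutes with $X$, preserves the set where $X\in\xi$, and induces the given isotopy on $\Gamma$. Cut off the Hamiltonian in $t$, so that it vanishes below the middle of the collar and is unchanged near the top. Let $G$ be the time-one map, and replace $X$ by $G^*X$ in the collar.

The new field agrees with $X$ near both ends of the collar, and the descending sphere of $q$ has been moved as required. The change is small, so $(f,X)$ remains a Morse structure satisfying (1). It does not affect trajectories descending from lower zeros. ∎

**Definition 3.3.** A set $S$ of zeros of $X$ is a *lower set* if every trajectory descending from a zero in $S$ ends at a zero in $S$. Its *skeleton* $\operatorname{Skel}(S)$ is the union of the descending manifolds of the zeros in $S$. Its *co-skeleton* $\operatorname{Coskel}(S)$ is the union of the ascending manifolds of the zeros not in $S$.

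**Lemma 3.4.** *The skeleton and co-skeleton of a lower set are compact. If $\operatorname{Skel}(S)$ lies in a chart, then $M\setminus\operatorname{Coskel}(S)$ is chartable.*

*Proof.* Every sequence of trajectories has a subsequence converging to a broken trajectory. Along a broken trajectory, all zeros below a zero in $S$ belong to $S$, and all zeros above a zero outside $S$ lie outside $S$. This shows that both sets are closed.

Let $D$ be a chart containing the skeleton, and let $K$ be a compact set disjoint from the co-skeleton. We claim that $\varphi_{-t}(K)\subset D$ for large $t$. Otherwise there are $x_i\to x$ in $K$ and $t_i\to\infty$ with $\varphi_{-t_i}(x_i)\to y\notin D$.

The backward limit $q$ of $x$ belongs to $S$, and $f(y)\le f(q)$. A subsequence of the trajectories through $x_i$ converges to a broken trajectory containing $x$, $q$ and $y$. Since $y$ lies at or below $q$, it belongs to the skeleton, which is a contradiction. Thus $K$ lies in the chart $\varphi_t(D)$. ∎

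## 4. Charts from skeleta

By Lemma 3.4, it remains to put a skeleton inside a chart. We do this one descending manifold at a time.

**Definition 4.1.** A compact set $T$ is obtained from $N$ by *attaching isotropic pieces* if there are compact sets
$$N=T_0\subset T_1\subset\dots\subset T_m=T$$
such that each *piece* $T_j\setminus T_{j-1}$ is an isotropic submanifold.

Each piece $T_j\setminus T_{j-1}$ is properly embedded in $M\setminus T_{j-1}$.

Suppose that $X$ points out of a domain $N$, possibly empty, and that the zeros of a lower set $S$ outside $N$ have index at most $r\le n$. Then $N\cup\operatorname{Skel}(S)$ is obtained from $N$ by attaching isotropic pieces of dimension at most $r$. To see this, add the descending manifolds of those zeros in order of increasing critical value, and apply Lemmas 3.1 and 3.4.

**Lemma 4.2.** *Let $T$ be obtained from the empty set by attaching isotropic pieces of dimension at most $n-1$. If $T$ is null-homotopic, then it lies in a chart.*

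*Proof.* Let $h_t:T\to M$ be a homotopy from the inclusion to a constant map. Fix a Riemannian metric. Choose $\epsilon$ smaller than the injectivity radius and such that the $\epsilon$-ball about $h_1(T)$ lies in a chart $D$. We construct, by induction on $j$, a contact isotopy $g_t$ starting at the identity with
$$\operatorname{dist}(g_t(x),h_t(x))<\epsilon\qquad\text{for all }x\in T_j\text{ and }t\in[0,1].\tag{$*$}$$
At the last step this gives $T\subset g_1^{-1}(D)$.

Suppose that $g_t$ satisfies $(*)$ on $T_{j-1}$. It then does so on a neighborhood of $T_{j-1}$ in $T$. Interpolating along short geodesics gives a homotopy $h'_t:T_j\to M$ that starts at the inclusion, equals $g_t$ near $T_{j-1}$, and stays at distance less than $\epsilon$ from $h_t$.

On $\Delta=T_j\setminus T_{j-1}$, the maps $g_t^{-1}h'_t$ form a compactly supported homotopy of the inclusion. Both $\Delta$ and $T_{j-1}$ have dimension at most $n-1$, and
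$$(n-1)+(n-1)+1<2n+1.$$
By general position, a $C^0$-small perturbation turns this homotopy into a compactly supported smooth isotopy of $\Delta$ in $M\setminus T_{j-1}$.

Approximate it by an isotropic isotopy, using Theorem 2.4(1). Extend the result to a contact isotopy $k_t$ with compact support in $M\setminus T_{j-1}$ [Ge, §2.6]. If the approximations are close enough, then $g_tk_t$ satisfies $(*)$ on $T_j$. ∎

We can now prove the theorem that supplies our charts.

**Theorem 1.3.** *Suppose that $M$ is $p$-connected, where $0\leq p\leq n-1$, and let $K\subset M$ be compact and null-homotopic. There is a compact set $Z\subset M$ such that $M\setminus Z$ is chartable, $Z$ has codimension at least $p+1$, and $Z$ has codimension at least $n$ in some neighborhood of $K$.*

*Proof.* Choose a null-homotopic domain $V$ containing $K$ in its interior, and apply Proposition 3.2 with $N=\emptyset$. Let $S$ consist of

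- the zeros in $V$ of index at most $n-1$, and
- the zeros outside $V$ of index at most $p$.

A trajectory descending from a zero in $S$ ends at a zero of no greater index. If it starts in $V$, it stays in $V$. Since $p\le n-1$, it follows that $S$ is a lower set.

Put $Z=\operatorname{Coskel}(S)$. The ascending manifolds in $Z$ that come from zeros in $V$ have codimension at least $n$. The others have codimension at least $p+1$ and do not meet $V$. Thus $Z$ has the required codimensions.

Next we show that $V\cup \operatorname{Skel}(S)$ is null-homotopic. This set is obtained from $V$ by attaching pieces of dimension at most $p$, through compact sets $V=T_0\subset T_1\subset\cdots$.

Suppose that $T_{j-1}$ is null-homotopic, and let $O$ be a null-homotopic open neighborhood of it. Choose a compact codimension zero submanifold $\Delta'$ of the piece $T_j\setminus T_{j-1}$ whose interior contains $T_j\setminus O$. The null-homotopy is defined on $T_j\setminus\operatorname{int}\Delta'$. It extends over $\Delta'$ because $\dim\Delta'\le p$ and $M$ is $p$-connected. This completes the induction.

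Hence $\operatorname{Skel}(S)$ is null-homotopic. All zeros in $S$ have index at most $n-1$, so Lemma 4.2 puts the skeleton in a chart. By Lemma 3.4, $M\setminus Z$ is chartable. ∎

## 5. Counting charts

Theorems 1.1 and 1.4 follow from a count of codimensions.

**Proposition 5.1.** *Let $M$ be $p$-connected, where $0\le p\le n-1$. Put $k=\operatorname{cat}(M)$, and let $e\in\{0,1\}$. If*
$$(e+1)n+(k-1)(p+1)>2n+1,$$
*then $C(M,\xi)\leq k+e$.*

*Proof.* We first find $k+e$ null-homotopic open sets such that every point lies in at least $e+1$ of them. Start with a cover $U_1,\dots,U_k$ by null-homotopic open sets. If $e=0$, nothing more is needed.

If $e=1$, consider the sets $Q_i=M\setminus\bigcup_{l\neq i}U_l$. They are compact and pairwise disjoint, and $Q_i\subset U_i$. Let $U_{k+1}$ be a union of disjoint open neighborhoods of the $Q_i$, each contained in the corresponding $U_i$. This set is null-homotopic, and it contains every point that lies in only one of $U_1,\dots,U_k$.

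By compactness, there are compact sets $K_j\subset U_j$ such that every point lies in at least $e+1$ of the $K_j$. Apply Theorem 1.3 to each $K_j$. We obtain a set $Z_j$ and a neighborhood $V_j$ of $K_j$ in which $Z_j$ has codimension at least $n$.

For each set $J$ of $e+1$ indices, consider the family consisting of $Z_j\cap V_j$ for $j\in J$ and $Z_j$ for $j\notin J$. Its codimensions add up to at least $(e+1)n+(k-1)(p+1)$. By Lemma 2.1, there are contactomorphisms $g_j$ such that
$$\bigcap_{j\in J}g_j(Z_j\cap V_j)\ \cap\ \bigcap_{j\notin J}g_j(Z_j)=\emptyset\qquad\text{for every }J.$$
We may take them so small that $K_j\subset g_j(V_j)$.

Every point lies in $\bigcap_{j\in J}g_j(V_j)$ for some $J$, so no point lies in all of the $g_j(Z_j)$. The $k+e$ chartable sets $g_j(M\setminus Z_j)$ therefore cover $M$. ∎

*Proof of Theorem 1.1.* Charts are contractible, which gives the lower bound. For the upper bound, take $e=1$. The hypothesis of Proposition 5.1 becomes $(k-1)(p+1)\geq2$. If $k\geq3$, this holds with $p=0$. If $k=2$, then $M$ is a homotopy sphere, and it holds with $p=1\le n-1$. ∎

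*Proof of Theorem 1.4.* Part (1) is the case $e=0$ of Proposition 5.1.

For (2), apply Theorem 1.3 with $K=\emptyset$ and $p=n-1$. The resulting set $Z$ has codimension at least $n$, and $3n>2n+1$. By Lemma 2.1, three images of $M\setminus Z$ under contactomorphisms cover $M$. If $M$ is not a homotopy sphere, then $C(M,\xi)\ge \operatorname{cat}(M)\geq3$. ∎

## 6. Overtwisted manifolds

In an overtwisted manifold we can improve the construction in two ways. The skeleton may include Legendrian pieces, which raises the codimension of the co-skeleton to $n+1$. Moreover, the contact structure can be made standard on the sets covered by only one ball.

In this section, homotopies of contact structures are taken through almost contact structures.

### 6.1. Charts around Legendrian skeleta

We begin with a local statement, whose proof is deferred to Section 6.3.

**Lemma 6.1.** *Let $\xi$ and $\zeta$ be contact structures on a manifold $Y$ of dimension $2n+1\ge5$. Let $T'\subset T\subset Y$ be compact sets such that $\Delta=T\setminus T'$ is a $\xi$-isotropic submanifold. Suppose that $\xi$ and $\zeta$ agree near $T'$ and are homotopic relative to a neighborhood of $T'$.*

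*Then there is a compactly supported diffeomorphism $h$ such that $\xi$ and $h^*\zeta$ agree near $T$ and are homotopic relative to a neighborhood of $T$.*

**Proposition 6.2.** *Let $K\subset M$ be a smooth closed ball with overtwisted complement, and let $N\subset\operatorname{int}K$ be a domain with $M\setminus N$ connected. Let $\zeta$ be a contact structure with $(\operatorname{int}K,\zeta)\cong(\mathbb R^{2n+1},\xi_{\rm std})$. Suppose that $\xi$ and $\zeta$ agree near $N$ and are homotopic on $\operatorname{int}K$ relative to a neighborhood of $N$.*

*Then every set $T\subset\operatorname{int}K$ obtained from $N$ by attaching $\xi$-isotropic pieces lies in a chart.*

*Proof.* Apply Lemma 6.1 to each piece in turn. This does not change the contactomorphism type of $(\operatorname{int}K,\zeta)$. We may therefore assume that $\xi$ and $\zeta$ agree near $T$ and are homotopic relative to a neighborhood of $T$.

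Choose a closed round ball $E$ in $(\operatorname{int}K,\zeta)\cong\mathbb R^{2n+1}$ whose interior contains $T$. Cutting off the homotopy gives an almost contact structure on $M$ that equals $\zeta$ near $E$, equals $\xi$ near $M\setminus\operatorname{int}K$, and is homotopic to $\xi$ relative to a neighborhood of $T$. By Theorem 2.5(1), there is a contact structure $\xi'$ with the same three properties.

Both $\xi$ and $\xi'$ are overtwisted on $M\setminus T$. This set is connected, because it is obtained from $M\setminus N$ by removing a closed subset of codimension at least two. Theorem 2.5(2) gives a contactomorphism $\psi:(M,\xi')\to(M,\xi)$ fixing $T$. The set $\psi(\operatorname{int}E)$ is a chart containing $T$. ∎

### 6.2. The covering number

**Theorem 1.5.** *If $\xi$ is overtwisted, then $C(M,\xi)=\max\{B(M),3\}$.*

*Proof.* We recall why at least three charts are needed (compare [CvKS]). Suppose that charts $D_1$ and $D_2$ cover $M$. A contact isotopy supported in $D_1$ shrinks the compact set $M\setminus D_2$ into a small ball disjoint from a given overtwisted disc. The disc then lies in the image of $D_2$. This is impossible, since $(\mathbb R^{2n+1},\xi_{\rm std})$ is not overtwisted [BEM].

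It remains to prove the upper bound. If $B(M)=2$, it follows from Theorem 1.1. Suppose then that $k=B(M)\geq3$, and choose smooth closed balls $K_1,\dots,K_k$ whose interiors cover $M$.

**Step 1: The points covered only once.** Put
$$Q_i=M\setminus\bigcup_{l\neq i}\operatorname{int}K_l\subset\operatorname{int}K_i.$$
Let $\Omega_i$ be the component of $M\setminus Q_i$ containing the connected set $M\setminus\operatorname{int}K_i$, and put $\widehat Q_i=M\setminus\Omega_i$. Then $\widehat Q_i$ is a compact subset of $\operatorname{int}K_i$ that contains $Q_i$ and has connected complement.

The sets $\widehat Q_i$ are pairwise disjoint. Indeed, for $j\ne i$ we have $Q_j\subset M\setminus\operatorname{int}K_i\subset\Omega_i$. A component of $M\setminus Q_j$ other than $\Omega_j$ lies in $\operatorname{int}K_j$. Its closure is connected, meets $Q_j$ and misses $Q_i$, so it also lies in $\Omega_i$. Thus $\widehat Q_j\subset\Omega_i$.

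The connected set $M\setminus\operatorname{int}K_i$ is not contained in $\bigcup_j\widehat Q_j$. Otherwise it would lie in a single $\widehat Q_j$, and two balls would cover $M$. We can therefore choose distinct points
$$x_i\notin K_i\cup\textstyle\bigcup_j\widehat Q_j.$$

Choose disjoint domains $N_i\subset\operatorname{int}K_i$, avoiding all of the points $x_l$, with $\widehat Q_i\subset \operatorname{int}N_i$. We may assume that $M\setminus N_i$ is connected: join its finitely many components by arcs in $\Omega_i$, and remove thin neighborhoods of these arcs from $N_i$.

**Step 2: Adjusting the contact structure.** Let $\zeta_i$ be the pullback of $\xi_{\rm std}$ by an orientation-preserving diffeomorphism $\operatorname{int}K_i\to\mathbb R^{2n+1}$. Since $\operatorname{int}K_i$ is contractible, $\xi$ is homotopic to $\zeta_i$ there.

Cut off these homotopies in disjoint neighborhoods of the $N_i$. This deforms $\xi$ to an almost contact structure that equals $\zeta_i$ near $N_i$. The unused part of the $i$th homotopy, preceded by undoing the deformations near the other $N_j$, joins this structure to $\zeta_i$ on $\operatorname{int}K_i$ relative to a neighborhood of $N_i$.

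Deform the structure further so that it is contact and overtwisted on a small ball about each $x_i$. By Theorem 2.5(1), it is homotopic to a contact structure, relative to neighborhoods of these balls and of the $N_i$. By Theorem 2.5(2), that contact structure is isotopic to $\xi$. After replacing $\xi$ by it, each triple $(K_i,N_i,\zeta_i)$ satisfies the hypotheses of Proposition 6.2.

**Step 3: General position.** A point outside $\bigcup_i Q_i$ lies in the interiors of at least two of the balls. Hence there are compact sets $N_i'\subset\operatorname{int}N_i$ and $K_i'\subset\operatorname{int}K_i$ such that every point lies either in some $N_i'$ or in at least two of the $K_i'$.

Choose a domain $V_i\subset\operatorname{int}K_i$ containing $N_i\cup K_i'$ in its interior. Apply Proposition 3.2 to $(N_i,V_i)$, with an isotopy small enough to preserve these inclusions and the hypotheses of Proposition 6.2.

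Let $S_i$ consist of all zeros in $N_i$, together with the zeros in $V_i$ of index at most $n$. This is a lower set. The set $N_i\cup\operatorname{Skel}(S_i)\subset V_i$ is obtained from $N_i$ by attaching isotropic pieces, so it lies in a chart by Proposition 6.2.

Put $Z_i=\operatorname{Coskel}(S_i)$. By Lemma 3.4, $M\setminus Z_i$ is chartable. Since the vector field points out of both $N_i$ and $V_i$, the set $Z_i$ misses $N_i$, and $Z_i\cap V_i$ has codimension at least $n+1$.

As $2(n+1)>2n+1$, Lemma 2.1 gives contactomorphisms $g_i$ for which the sets $g_i(Z_i\cap V_i)$ are pairwise disjoint. Take them so small that $N_i'\subset g_i(N_i)$ and $K_i'\subset g_i(V_i)$.

A point of $N_i'$ does not lie in $g_i(Z_i)$. A point of $K_i'\cap K_l'$, with $i\ne l$, does not lie in both $g_i(Z_i)$ and $g_l(Z_l)$. Therefore the $k$ chartable sets $g_i(M\setminus Z_i)$ cover $M$. ∎

### 6.3. Proof of Lemma 6.1

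The argument follows the inductive step of Eliashberg's existence theorem for Weinstein structures [CE, Chapter 13]. Every deformation below is stationary near $T'$, and every isotopy has compact support in $Y\setminus T'$.

Let $\xi_s$ be the given homotopy from $\xi$ to $\zeta$. Lift it to a path $\Phi_s$ of automorphisms of $TY$, with $\Phi_0=\mathrm{id}$, such that $\Phi_s$ carries $\xi$ to $\xi_s$ as an almost contact structure. The maps $\Phi_s|_{T\Delta}$ form a formal $\zeta$-isotropic structure on the inclusion of $\Delta$. It is genuine outside a compact set, and its homotopy class does not depend on the lift.

By Theorem 2.4(2), this formal embedding is formally isotopic to a genuine one. Extend the underlying isotopy of $\Delta$ to an ambient isotopy $h_t$. Replace $\zeta$ by $h_1^*\zeta$, and prolong the homotopy $\xi_s$ by the pullbacks under $h_t$.

Now $\Delta$ is isotropic for both $\xi$ and $\zeta$. Pulling the formal isotopy back by $h_t$ shows that the new formal structure on $\Delta$ is homotopic to the constant one. By the covering homotopy property, we can deform $\Phi_s$ and $\xi_s$, keeping the endpoints $\xi$ and $\zeta$, until every $\Phi_s$ is the identity on $T\Delta$.

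The map $\Phi_1$ then identifies the two conformal symplectic normal bundles of $\Delta$. The isotropic neighborhood theorem [Ge, §2.5] gives a contactomorphism germ $G$ from $\xi$ to $\zeta$ along $\Delta$. It is the identity on $\Delta$ and near $T'$, and it induces this identification up to homotopy.

Isomorphisms of the almost contact structures along $\Delta$ that fix $T\Delta$ and induce a given map on conformal symplectic normal bundles form a contractible space. After one more deformation of $\Phi_s$, we may therefore assume that $\Phi_1=dG$ along $\Delta$.

By uniqueness of tubular neighborhoods, there is an ambient isotopy $k_s$ fixing $\Delta$ such that $dk_s=\Phi_s$ along $\Delta$ and $k_1=G$ near $\Delta$. The path $k_s^*\xi_s$ joins $\xi$ to $k_1^*\zeta$. Its endpoints agree near $T$, and it is stationary at every point of $T$. On a sufficiently small neighborhood of $T$ it is a $C^0$-small loop, so it can be deformed to be stationary there. The diffeomorphism $h=h_1k_1$ has the required properties. ∎
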